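\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\mathit{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}

\begin{document}
\title{A direct proof of cohomological finite generation for $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
We give a short proof of van der Kallen's theorem that $H^*(\SL_2,A)$ is
finitely generated whenever $\SL_2$ acts on a finitely generated commutative
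algebra $A$ over a noetherian ring. The proof starts from finite generation of
invariants and uses neither Frobenius kernels nor the Grosshans filtration.
\end{abstract}

\section{Introduction}

Throughout, $\kk$ is a commutative noetherian ring and $G$ is the group scheme
$\SL_2$ over $\kk$. We fix a finitely generated commutative $\kk$-algebra $A$,
not necessarily flat, with a rational action of $G$ by algebra automorphisms.
Cohomology is Hochschild cohomology \cite[I.4]{J}. Our aim is to reprove
cohomological finite generation (CFG) for $G$, that is, to show that $H^*(G,A)$
is a finitely generated $\kk$-algebra.

Van der Kallen proved this over a field in \cite{vdK04} and over a noetherian
ring in \cite{vdK13}. Over a field (CFG) holds for all reductive groups, by
Touz\'e and van der Kallen \cite{TvdK}; see \cite{GP} for a survey that includes
the conjecture over a noetherian base. The proof in \cite{vdK13} combines the
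Friedlander--Suslin theorem for Frobenius kernels \cite{FS}, the Grosshans
filtration and its hull, the spectral sequence arguments of \cite{vdK04},
universal classes with divided power coefficients, and a finiteness criterion
from \cite{vdK15}. We need none of these.

We work with the root subgroup $U\cong\Ga$, as $H^*(G,A)$ is the weight zero part
of $H^*(U,A)$. A $U$-invariant $a\in A$ of weight $-n$ is the leading coefficient
of an invariant polynomial of degree $n$ in $A[t]$. Let $P$ be the $U$-module of
polynomials of degree less than $n$. Division with remainder shows that
$A[a^{-1}]\otimes P$ is acyclic. An easy induction then gives the finiteness we
want, but with an extra factor $P$ in the coefficients. We remove this factor
with a trace map and the exact sequence of $d/dt$ in characteristic $p$.

Several ideas are borrowed. The cocycles $c_q$ below go back to Lazard
\cite{Lazard}. The idea of multiplying them with lowest weight vectors to get
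integral classes for $G$ is from \cite{vdK13}, as is the congruence
(\ref{congruence}). The description of $A^U$ by covariants is the classical
transfer principle \cite{Grosshans}. When $n$ is a prime power, $P$ lifts a
Steinberg module up to a character, and killing cohomology with Steinberg
modules is familiar from \cite{CPSvdK,FvdK}. Separating a bound on the torsion
from a problem in characteristic $p$ is also the strategy of \cite{vdK15}.
What seems to be new is the route through Lemma~\ref{division} and
Proposition~\ref{withP}. Besides generalities from \cite[Part I]{J} we quote two
finiteness theorems, both about $H^0$. They are stated in \ref{quoted}.

\section{The rank one argument}

Put
$$u(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
h(z)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}.$$
These matrices form subgroups $U$ and $T$, and $B=TU$. A $B$-module $M$ is graded
by weight, with $h(z)$ acting on $M_w$ as $z^w$. We write
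$M_{\le w}=\bigoplus_{w'\le w}M_{w'}$, and likewise for other graded modules. The
action of $U$ has the form $u(X)v=\sum_{j\ge0}e_j(v)X^j$, where $e_j$ lowers
weights by $2j$ and $e_ie_j=\binom{i+j}{i}e_{i+j}$.

By an \emph{$AB$-module} we mean a \emph{finitely generated} $A$-module with a
compatible $B$-action. Maps between graded modules are homogeneous, but may shift
the weights. Tensor products are over $\Z$. If $V$ is a $B$-module over $\Z$ or
$\F_p$ that is finitely generated as an abelian group, and $M$ is an $AB$-module,
then $M\otimes V$ is an $AB$-module with diagonal $B$-action.

\subsection{Cochains for the additive group}

We abbreviate $H^*(U,M)$ to $H(M)$ and its part in positive cohomological degrees
to $H^+(M)$. The Hochschild complex has terms $C^i(M)=M[X_1,\dots,X_i]$ and
differential
\begin{multline*}
d\phi=u(X_1)\phi(X_2,\dots,X_{i+1})
+\sum_{j=1}^i(-1)^j\phi(\dots,X_j+X_{j+1},\dots)\\
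+(-1)^{i+1}\phi(X_1,\dots,X_i).
\end{multline*}
Giving each $X_j$ weight $2$ makes $d$ preserve weights, so $H(M)$ is graded by
weight. The normalized subcomplex, with terms $X_1\cdots X_i\,M[X_1,\dots,X_i]$,
has the same cohomology.

Make $\Z[t]$ a $B$-module by giving $t$ weight $2$ and putting
$u(X)g(t)=g(t+X)$. For every $U$-module $M$ the module $M[t]=M\otimes\Z[t]$ is
acyclic. Indeed $g(t)\mapsto u(t)g(t)$ identifies it with the module induced from
the trivial subgroup \cite[I.4.7]{J}.

If $q>1$ is a power of a prime $p$, put
$$c_q(X,Y)=\bigl((X+Y)^q-X^q-Y^q\bigr)/p\ \in C^2(\Z).$$
It has weight $2q$, and it is a cocycle since $pc_q=-d(X^q)$. For any power
$q\ge1$ of $p$ we have $(X+Y)^q\equiv X^q+Y^q \bmod p$. Taking $p$-th powers gives
a congruence modulo $p^2$, whence
\begin{equation}\label{congruence}
c_{pq}(X,Y)\equiv c_p(X^q,Y^q)\bmod p .
\end{equation}

\subsection{Covariants}\label{quoted}

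These are the two theorems that we quote.

\begin{itemize}
\item \emph{Invariant theory} \cite[Theorems 3, 9, 12]{FvdK}. Let $G$ act on a
finitely generated commutative $\kk$-algebra $C$, and compatibly on a finitely
generated $C$-module $N$. Then $C^G$ is a finitely generated $\kk$-algebra and
$N^G$ is a finitely generated $C^G$-module.
\item \emph{Serre's theorem} \cite[Tag 01YS]{Stacks}. If $\mathcal F$ is a
coherent sheaf on the projective line over a noetherian ring $A$ and $m_0\in\Z$,
then $\bigoplus_{m\ge m_0}H^0(\mathcal F(m))$ is a finitely generated
$A[x,y]$-module.
\end{itemize}

Identify $G/B$ with $\Pp^1$ by means of the second column $(x,y)$ of a matrix.
A $B$-module $M$ has an associated $G$-equivariant sheaf $\cL(M)$ on $\Pp^1$. Its
local sections are the $M$-valued functions $\phi$ on $G$ with
$\phi(gb)=b^{-1}\phi(g)$, see \cite[I.5.8]{J}. The character of weight $m$ gives
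$\cO(m)$. Since $A$ is a $G$-algebra, $\phi\mapsto(g\mapsto g\phi(g))$ identifies
$\cL(A)$ with the structure sheaf of $\Pp^1_A$, equivariantly.

In particular $R^i\ind_B^GA=H^i(\Pp^1_A,\cO)$ is $A$ for $i=0$ and vanishes for
$i>0$. So $H^*(G,A)=H^*(B,A)$, by \cite[I.4.5, I.5.12]{J}. As $T$ is
diagonalizable, $H^*(B,A)=H^*(U,A)^T$. Thus restriction is an isomorphism of
algebras
\begin{equation}\label{restriction}
H^*(G,A)\cong H(A)_0 .
\end{equation}

\begin{Lemma}\label{invariants}
The $\kk$-algebra $R=A^U$ is finitely generated and has no positive weights. If
$M$ is an $AB$-module, then $(M^U)_{\le w}$ is a finitely generated $R$-module for
every $w$.
\end{Lemma}

\begin{proof}
Evaluation at $1\in G$ gives isomorphisms $H^0(\cL(M)(m))^G\cong(M^U)_{-m}$,
compatible with products. Taking $M=A$ we find that $R_{-m}=0$ for $m<0$ and that
$R\cong A[x,y]^G$. So $R$ is finitely generated.

Over each standard affine line in $\Pp^1$ the map $G\to\Pp^1$ has a section. It
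identifies $\cL(A)$ and $\cL(M)$ there with $A[t]$ and $M[t]$. Hence $\cL(M)$ is
coherent on $\Pp^1_A$, and $N=\bigoplus_{m\ge-w}H^0(\cL(M)(m))$ is finitely
generated over $A[x,y]$. By invariant theory $N^G\cong(M^U)_{\le w}$ is finitely
generated over $R$.
\end{proof}

\subsection{Small modules}

The ring $R_0=R/R_{\le-1}$ is noetherian. Choose $n\ge1$ and
$a_1,\dots,a_\ell\in R_{-n}$ so that $R$ is a finite module over
$R_0[a_1,\dots,a_\ell]$. Suitable powers of homogeneous generators of negative
weight will do. Let
$$S=R[\,c_q : q>1\text{ is a prime power dividing }n\,]$$
be the polynomial ring on the symbols $c_q$, graded by weight. It is a finitely
generated $\kk$-algebra.

For an $AB$-module $M$ we let $R$ act on $H(M)$ through the coefficients, and we
let $c_q$ act by $\phi\mapsto\phi\cup c_q$. These operators commute, because
$H^*(\Ga,\Z)$ is graded commutative. So $H(M)$ is an $S$-module. The operators
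come from chain maps that are natural in $M$, so the long exact sequence of a
short exact sequence of $AB$-modules is $S$-linear.

\begin{Definition}
A graded $S$-module $E$ is \emph{small} if every $E_{\le w}$ is contained in a
finitely generated $S$-submodule. A graded $R_0$-module $E$ is \emph{finite below}
if every $E_{\le w}$ is finitely generated over $R_0$.
\end{Definition}

The finitely generated submodule may be taken graded. An $S$-module that is finite
below is small. By Lemma~\ref{invariants}, $M^U=H(M)/H^+(M)$ is small for every
$AB$-module $M$.

\begin{Lemma}\label{small}
\textup{(a)} Smallness is preserved by weight shifts, graded submodules, quotients
and extensions. So if two terms of a short exact sequence of $AB$-modules have
small cohomology, then so does the third.

\textup{(b)} If $E$ is small and each $a_j$ acts locally nilpotently on $E$, then
$E$ is finite below.
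\end{Lemma}

\begin{proof}
(a) Shifts and quotients are clear, and submodules are handled by the fact that
$S$ is noetherian. Suppose $E'$ and $E/E'$ are small. Given $w$, there is a
finitely generated graded $F\subseteq E$ with $E_{\le w}\subseteq F+E'$. Then
$E_{\le w}\subseteq F+E'_{\le w}$, so $E$ is small.

(b) A finitely generated graded submodule $F$ is killed by a power of each $a_j$.
So it is finitely generated over the polynomial ring over $R_0$ in the $c_q$. The
$c_q$ have positive weight, so $F$ is finite below. Now choose $F$ to contain
$E_{\le w}$.
\end{proof}

\begin{Lemma}\label{socle}
Let $E$ be a graded $R_0$-module. Let $\Theta$ be a family of $R_0$-linear
endomorphisms of $E$ of negative weight, with finitely many members of each
weight. Assume that each element of $E$ is killed by all sufficiently long
products of members of $\Theta$. If $E'=\bigcap_{\theta\in\Theta}\ker\theta$ is
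finite below, then so is $E$.
\end{Lemma}

\begin{proof}
Say $E'$ vanishes in weights below $w_0$. If $0\ne v\in E_w$, a longest product
that does not kill $v$ sends it to a nonzero element of $E'_{\le w}$. So $E$ also
vanishes in weights below $w_0$. The members of $\Theta$ therefore embed
$E_w/E'_w$ in a finite direct sum of modules $E_{w'}$ with $w'<w$. By induction on
$w$, each $E_w$ is finitely generated over the noetherian ring $R_0$.
\end{proof}

\subsection{Division by a covariant}

Let $P\subset\Z[t]$ be the $B$-submodule of polynomials of degree less than $n$.

\begin{Lemma}\label{division}
If $a\in R_{-n}$ and $M$ is an $AB$-module, then $a$ acts locally nilpotently on
$H^+(M\otimes P)$.
\end{Lemma}

\begin{proof}
Put $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$f(t)=u(-t)\sigma a\in A[t]$. Then $u(X)f(t+X)=f(t)$, so $f$ is invariant for the
diagonal action of $U$. In $G(\kk[t,t^{-1}])$ one has
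$$u(-t)\sigma=\begin{pmatrix}1&-t^{-1}\\0&1\end{pmatrix}h(t^{-1})\,u(t^{-1}).$$
Apply this to $a$. As $h(t^{-1})u(t^{-1})a=t^na$, we get
$f\in t^n(a+t^{-1}A[t^{-1}])$. That is,
$$f=at^n+\text{terms of lower degree}.$$
Let $M_a=M[a^{-1}]$, which is a $U$-module since $a$ is invariant. Division with
remainder by $f$ gives
$$M_a[t]=(M_a\otimes P)\oplus f\,M_a[t].$$
Both summands are $U$-submodules and $M_a[t]$ is acyclic. The Hochschild complex
commutes with localization, so $H^+(M\otimes P)[a^{-1}]=H^+(M_a\otimes P)=0$.
\end{proof}

\begin{Proposition}\label{withP}
For every $AB$-module $M$, the module $H(M\otimes P)$ is small.
\end{Proposition}

\begin{proof}
We use induction on the number of $a_j$ that are not nilpotent on $M$.

Suppose all are nilpotent. Then $M^U$ is finite below, by Lemmas~\ref{invariants}
and~\ref{small}(b). So is $M$, by Lemma~\ref{socle} with
$\Theta=\{e_1,e_2,\dots\}$. Since $X_1\cdots X_i$ has weight $2i$, the direct sum
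of all terms of the normalized complex of $M\otimes P$ is finite below. Hence so
is its cohomology.

Now suppose $a=a_j$ is not nilpotent on $M$. The $a$-power torsion of $M$ is an
$AB$-submodule on which $a$ is nilpotent, so the induction hypothesis applies to
it. By Lemma~\ref{small}(a) we may divide it out and assume that $a$ is injective
on $M$. The kernel of $a$ on $H(M\otimes P)$ is then a quotient of
$H((M/aM)\otimes P)$, which is small by induction. It follows that the joint
kernel of $a_1,\dots,a_\ell$ on $H^+(M\otimes P)$ is small, hence finite below by
Lemma~\ref{small}(b). Thanks to Lemma~\ref{division} we may apply
Lemma~\ref{socle} with $\Theta=\{a_1,\dots,a_\ell\}$. It shows that
$H^+(M\otimes P)$ is finite below. The quotient $(M\otimes P)^U$ is small too, so
$H(M\otimes P)$ is small.
\end{proof}

\subsection{Removing $P$ in characteristic $p$}\label{trace}

Let $V$ be a $B$-module that is free of rank $r$ over $\Z$ or over $\F_p$, with
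dual $V^\#$. Let $M$ be an $AB$-module, killed by $p$ in the second case. The
identity of $V$ and the trace define maps of $AB$-modules
\begin{equation}\label{tracemap}
M\longrightarrow (M\otimes V^\#)\otimes V\longrightarrow M
\end{equation}
whose composite is multiplication by $r$. To exploit this in characteristic $p$
we must make the rank prime to $p$. The next lemma removes one factor $p$ at a
time.

\begin{Lemma}\label{witt}
Let $q\ge1$ be a power of a prime $p$, with $pq$ dividing $n$. Put $\tau=t^q$ and
let $L\subset\F_p[t]$ be the $B$-submodule spanned by $1,\tau,\dots,\tau^{p-1}$.
If $N$ is an $AB$-module killed by $p$ and $H(N\otimes L)$ is small, then $H(N)$
is small.
\end{Lemma}

\begin{proof}
On $L$ the element $u(X)$ acts by $\tau\mapsto\tau+X^q$. So we have an exact
sequence of graded $U$-modules
$$0\to\F_p\to L\xrightarrow{\ \partial\ }L\xrightarrow{\ \epsilon\ }\F_p\to0,$$
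where $\partial=d/d\tau$ and $\epsilon$ takes the coefficient of $\tau^{p-1}$.
Tensor it with $N$ and break it into two short exact sequences. Their connecting
maps
$$H(N)\xrightarrow{\ \delta_1\ }H(N\otimes\partial L)\xrightarrow{\ \delta_2\ }H(N)$$
both have a cokernel that embeds in $H(N\otimes L)$. So $\delta_2\delta_1$ has a
small cokernel.

We claim that $\delta_2\delta_1$ is multiplication by $c=c_{pq}$. Consider the
cochain $\gamma(X)=c_p(\tau,X^q)\in C^1(L)$. We have
\begin{align*}
d(\tau^{p-1})&=(\tau+X^q)^{p-1}-\tau^{p-1}=\partial\gamma,\\
d\gamma&=c_p(\tau+X^q,Y^q)-c_p(\tau,X^q+Y^q)+c_p(\tau,X^q)=c_p(X^q,Y^q),
\end{align*}
the last step by the cocycle identity for $c_p$. By (\ref{congruence}) this says
$d\gamma=c$. Let $\phi\in C^i(N)$ be a cocycle. Then $\phi\cup\tau^{p-1}$ lifts
$\phi$ along $\epsilon$, and its coboundary is $\partial((-1)^i\phi\cup\gamma)$.
The coboundary of $(-1)^i\phi\cup\gamma$ is $\phi\cup c$. This proves the claim.

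Thus $H(N)/cH(N)$ is small. Given $w$, choose a finitely generated submodule $F$
with $H(N)_{\le w}\subseteq F+cH(N)$. We may take its generators homogeneous for
both weight and cohomological degree. As $c$ has positive weight,
$$H^i(U,N)_{\le w}\subseteq F+c\,H^{i-2}(U,N)_{\le w}.$$
Induction on $i$ gives $H(N)_{\le w}\subseteq F$.
\end{proof}

\begin{Proposition}\label{modp}
If a prime $p$ divides $n$ and the $AB$-module $M$ is killed by $p$, then $H(M)$
is small.
\end{Proposition}

\begin{proof}
For a power $q$ of $p$ that divides $n$, let $V_q\subset\F_p[t]$ be the
$B$-submodule spanned by the $t^{iq}$ with $0\le i<n/q$. We show by induction on
$q$ that $H(M\otimes V_q)$ is small for all $M$ killed by $p$. For $q=1$ this is
Proposition~\ref{withP}. If $pq$ divides $n$, multiplication of polynomials gives
$V_{pq}\otimes L\cong V_q$, with $L$ as in Lemma~\ref{witt}. So that lemma, with
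$N=M\otimes V_{pq}$, takes us from $q$ to $pq$.

For the largest $q$ the dimension $n/q$ of $V_q$ is prime to $p$. By
(\ref{tracemap}), $M$ is then a direct summand of $(M\otimes V_q^\#)\otimes V_q$,
which has small cohomology.
\end{proof}

\subsection{Finite generation}

We can now remove $P$ in general.

\begin{Theorem}\label{allsmall}
For every $AB$-module $M$, the $S$-module $H^*(U,M)$ is small.
\end{Theorem}

\begin{proof}
An $AB$-module that is killed by a power of $n$ has a finite filtration in which
each quotient is killed by a prime dividing $n$. So it has small cohomology, by
Proposition~\ref{modp} and Lemma~\ref{small}(a). This applies to the $n$-power
torsion of the noetherian module $M$. We may therefore assume that $n$ is
injective on $M$. Then $H(M)/nH(M)$ embeds in $H(M/nM)$, so it is small. By
(\ref{tracemap}) with $V=P$, the submodule $nH(M)$ lies in the image of
$H((M\otimes P^\#)\otimes P)$. So it is small by Proposition~\ref{withP}.
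\end{proof}

\begin{Theorem}[CFG for $\SL_2$]
The $\kk$-algebra $H^*(G,A)$ is finitely generated.
\end{Theorem}

\begin{proof}
By Theorem~\ref{allsmall} there is a finitely generated graded $S$-submodule $F$
of $H(A)$ with $F_0=H(A)_0$. Now $S$ is a finitely generated $\Z$-graded
$\kk$-algebra. By Gordan's lemma on monomials, $S_0$ is a finitely generated
$\kk$-algebra and $F_0$ is a finitely generated $S_0$-module. The action of $S_0$
on $H(A)_0$ is given by cup product with elements of $H(A)_0$. So the images of
algebra generators of $S_0$, together with module generators of $F_0$, generate
the algebra $H(A)_0$. By (\ref{restriction}) this algebra is $H^*(G,A)$.
\end{proof}

\begin{Remark}
The proof also bounds the torsion: $n$ kills $H^i(G,A)$ for all large $i$. Indeed
multiplication by $n$ on $H^+(A)$ factors through $H^+(A\otimes P^\#\otimes P)$.
That module is finite below, by Proposition~\ref{withP} and Lemmas~\ref{division}
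and~\ref{small}(b). So its weight zero part lives in finitely many cohomological
degrees.
\end{Remark}

\end{document}
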